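\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CG}{\mathcal{G}}

\title[Counting generic measures with multiplicity]{Counting generic measures with spectral multiplicity for a subshift of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending work of Boshernitzan, Cyr and Kra bounded the number of nonatomic generic measures of a subshift in terms of the lower and upper linear growth rates of its complexity $P_X(n)$. We show that both bounds still hold when each ergodic measure is counted with its maximal spectral multiplicity. The second bound is proved whenever some orbit closure is not uniquely ergodic, and also for minimal subshifts that are not linearly recurrent. At the first threshold no extra hypothesis is needed: if $\limsup P_X(n)/n<3$, then every ergodic measure has simple spectrum. Every list of multiplicities allowed by the first bound occurs.
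\end{abstract}

\maketitle

\section{Introduction}

Consider a subshift $(X,\sigma)$ on a finite alphabet, and write $P_X(n)$ for the number of its words of length $n$. Slow growth of $P_X$ leaves room for few invariant measures. Boshernitzan~\cite{Bos} proved that a minimal subshift with $\liminf P_X(n)/n<k$ has at most $k-1$ ergodic measures, and that it is uniquely ergodic if $\limsup P_X(n)/n<3$. Cyr and Kra~\cite{CK} removed minimality and counted the \emph{generic} measures, those $\mu$ for which $\frac1N\sum_{j=0}^{N-1}\delta_{\sigma^jx}\to\mu$ for some point $x$. They showed that there are at most $k-1$ nonatomic ones. They lowered this to $k-2$ when $\limsup P_X(n)/n<k$ and the orbit closure of some generic point is not uniquely ergodic, and they proved both bounds sharp. Dykstra, Ormes and Pavlov~\cite{DOP} later included atomic measures for transitive subshifts, and Damron and Fickenscher~\cite{DF} improved the count of ergodic measures when $P_X$ is eventually affine.

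Complexity also limits each individual measure. For ergodic $\mu$, let $m(\mu)$ be the maximal spectral multiplicity of $\sigma$ on $L^2(\mu)$. Ferenczi~\cite{Fer} bounded the rank, and hence $m(\mu)$, by twice the linear growth rate. Burguet and Shi~\cite{BS} obtained bounds of the same size for a topological multiplicity and for the multiplicities of the ergodic measures taken together. Creutz and Pavlov~\cite{CP} proved that a minimal subshift with $\limsup P_X(n)/n<3/2$ has discrete, and so simple, spectrum.

We show that a unit of multiplicity costs as much complexity as a new measure. Let $\CG(X)$ be the set of measures having a generic point that is not eventually periodic. It contains every nonatomic generic measure. Put $m(\mu)=1$ if $\mu$ is not ergodic, and define
$$
W(X)=\sum_{\mu\in\CG(X)}m(\mu).
$$

\begin{theorem}\label{th:inf}
Let $X$ be a subshift and $k\in\N$. If $\liminf_{n\to\infty}P_X(n)/n<k$, then $W(X)\le k-1$.
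\end{theorem}

Our main results concern the upper growth rate. Recall that $X$ is \emph{linearly recurrent} if, for some $K$ and all $n$, each word of length $n$ occurs in each word of length $Kn$.

\begin{theorem}\label{th:sup}
Let $X$ be a subshift and $k\in\N$, with $\limsup_{n\to\infty}P_X(n)/n<k$. Then $W(X)\le k-2$ in each of the following cases:
\begin{enumerate}[(i)]
\item the orbit closure of some point of $X$ is not uniquely ergodic;
\item $k\ge3$, and $X$ is minimal and not linearly recurrent.
\end{enumerate}
\end{theorem}

The point in (i) need not be generic. For $k=3$ we also settle the linearly recurrent case.

\begin{theorem}\label{th:simple}
If $X$ is a subshift with $\limsup_{n\to\infty}P_X(n)/n<3$, then every ergodic measure on $X$ has simple spectrum.
\end{theorem}

Thus Boshernitzan's criterion for unique ergodicity is also a criterion for simple spectrum. It covers all subshifts of complexity $2n+1$, such as the Arnoux--Rauzy shifts on three letters and the codings of three-interval exchanges. Simple spectrum was known for particular families, for instance for almost every three-interval exchange~\cite{KS}.

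The examples of Cyr and Kra show that $k-1$ and $k-2$ cannot be lowered. For Theorem~\ref{th:inf} more is true, as equality can hold for any distribution of the weights.

\begin{theorem}\label{th:sharp}
Let $m_1,\dots,m_d\ge1$ and $g\ge0$ be integers, with $g=0$ if $d=1$. There is a minimal subshift with exactly $d$ ergodic measures, of multiplicities $m_1,\dots,m_d$, with exactly $g$ nonergodic generic measures, and with
$$
\liminf_{n\to\infty}\frac{P_X(n)}{n}=m_1+\dots+m_d+g.
$$
\end{theorem}

One would like the bound $W(X)\le k-2$ for every minimal subshift with $\limsup P_X(n)/n<k$ and $k\ge3$. Our results leave one case open: we do not exclude a linearly recurrent subshift of multiplicity exactly $k-1$ when $k\ge4$. We also do not know whether the constant $3$ in Theorem~\ref{th:simple} can be raised.

\section{Background and notation}

We write $P=P_X$, and $\CL_n$ for the set of words of length $n$ in $X$. The cylinder $[w]$ consists of the points $x\in X$ with $x[0,|w|)=w$. The \emph{degree} $\deg v$ of a word is the number of letters that can follow it, and $v$ is \emph{special} if $\deg v\ge2$. Thus
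$$
s(n):=P(n+1)-P(n)=\sum_{v\in\CL_n}(\deg v-1).
$$
Eventual periodicity refers to the right half of a point. We use the Fine--Wilf Theorem~\cite{FW}: a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.

Our estimates are made along sequences of integers $n\to\infty$, and most objects depend on $n$. We pass to subsequences without comment, so that bounded quantities converge. The notation $p\asymp n$ means that $p/n$ is bounded away from $0$ and $\infty$.

Let $\mu$ be ergodic and put $Sh=h\circ\sigma^{-1}$. Call $F=(F_1,\dots,F_m)\in L^2(\mu;\C^m)$ \emph{balanced} if its coordinates generate orthogonal cyclic subspaces and have the same spectral measure. By the spectral theorem, a nonzero balanced $F$ exists if and only if $m(\mu)\ge m$. If $F$ is balanced, so is $(1-S^p)F$. For a scalar function $b$ and a finitely supported $\phi\colon\Z\to\C^m$, put $\phi*b=\sum_j\phi(j)S^jb$. Its coordinates lie in the cyclic subspace of $b$.

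Given a balanced $F$ of norm $1$, the letter $f$ always denotes a function of finitely many coordinates with $\|F-f\|<\varepsilon$. Shifting both functions, we assume that $f$ depends only on $x[0,k_0)$. We write $G\approx G'$ if $\|G-G'\|\to0$ when first $n\to\infty$ and then $\varepsilon\to0$.

The first two lemmas are forms of results of Chacon~\cite{Ch} and King~\cite{King}. We include their short proofs.

\begin{lemma}\label{lem:proj}
Let $\Pi$ be the orthogonal projection onto the closed $S^{\pm1}$-invariant subspace generated by $r$ functions, applied in each coordinate. If $F$ is balanced, then $\|F-\Pi F\|^2\ge(1-r/m)\|F\|^2$.
\end{lemma}

\begin{proof}
The subspace is an orthogonal sum of at most $r$ cyclic subspaces, so we may take $r=1$. Identify it with a space $L^2(\nu)$ on the circle, let $h_i$ correspond to $\Pi F_i$, and let $\rho$ be the spectral measure of $F_1$. For a unit vector $c\in\C^m$, the spectral measure of $\sum c_iF_i$ is $\rho$, so $|\sum c_ih_i|^2\nu\le\rho$. The supremum over a countable dense set of $c$ gives $\sum|h_i|^2\nu\le\rho$. Hence $\|\Pi F\|^2\le\|F\|^2/m$.
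\end{proof}

\begin{lemma}\label{lem:tower}
Let $X$ be uniquely ergodic with $m(\mu)\ge m$. Let $w$ be words of lengths $h\to\infty$, and let $B\subset[w]$ be sets for which $B,\sigma B,\dots,\sigma^{h-1}B$ are disjoint. Then $h\mu(B)\le1/m+o(1)$.
\end{lemma}

\begin{proof}
Let $T$ be the union of these sets, and let $\phi$ list the values of $f$ along $w$. Then $f\one_T\approx\phi*\one_B$. Unique ergodicity gives $\|f\one_T\|^2=\mu(T)\|f\|^2+o(1)$. Now apply Lemma~\ref{lem:proj} with $r=1$.
\end{proof}

In other words, disjoint copies of one long word cover a proportion at most $1/m+o(1)$ of an orbit.

\begin{lemma}\label{lem:rigid}
Let $\mu$ be nonatomic and ergodic, let $F$ be balanced of norm $1$ with $m\ge2$ coordinates, and let $p\asymp n$. Suppose there are a constant $C$ and at most $m-1$ words, of lengths at least $2p$, one of which occurs in $x[0,Cn)$ with probability tending to $1$. Then $\liminf\|(1-S^p)F\|>0$.
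\end{lemma}

\begin{proof}
Suppose that $\|(1-S^p)F\|\to0$. Fix $M$, and take a Rokhlin tower of height $Mp+\lceil2Cn\rceil$ and measure at least $1-1/M$. For $x$ in its base, locate the first occurrence of one of the words in $x[0,2Cn)$. The columns with no occurrence have total measure $o(1)$, since their lowest $\lfloor Cn\rfloor$ levels lie in the exceptional set.

On the $Mp$ levels starting at this occurrence, define $\tilde f$ by repeating the first $p$ values of $f$. Put $\tilde f=0$ elsewhere. Then $\tilde f$ is a sum of at most $m-1$ functions $\phi*\one_B$, one for each word. On the chosen levels, $|f-\tilde f|\le\sum_{j<M}|f-S^{jp}f|\approx0$. The rest of the space has measure $O(1/M)+o(1)$. For large $M$ this contradicts Lemma~\ref{lem:proj}.
\end{proof}

\section{Main results}

Theorem~\ref{th:inf} and Theorem~\ref{th:sup}(i) are restatements of the following result.

\begin{theorem}\label{th:main}
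Every subshift satisfies $\liminf P(n)/n\ge W(X)$. If some orbit closure is not uniquely ergodic, then $\limsup P(n)/n\ge W(X)+1$.
\end{theorem}

As in~\cite{Bos,DF,DOP}, we assign special words to measures according to their statistics. The new point is that each measure receives special words of total weight at least $m(\mu)$.

\subsection*{The graph seen by a measure}
The \emph{Rauzy graph} has vertex set $\CL_n$, and each word of $\CL_{n+1}$ is a step from its prefix to its suffix. Define a smaller graph $\Gamma_n$ whose vertices are the special words. If $v$ is special and $va\in\CL_{n+1}$, extend $va$ to the right in the only possible way until its last $n$ letters are special. If this happens, we obtain an edge $e$ from $e^-=v$ to a vertex $e^+$, with a word $w_e$ and a length $\ell_e=|w_e|-n\le P(n)$. A point that is not eventually periodic follows a bi-infinite path in $\Gamma_n$. There are at most $2s(n)$ edges.

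In this subsection $n\to\infty$ along a sequence with $P(n)=O(n)$ and $s(n)=O(1)$. We may assume that $\Gamma_n$ is constant as an abstract graph. A sequence of words is \emph{$\mu$-typical} if the frequency in it of each fixed word $u$ tends to $\mu[u]$. Subtracting two Birkhoff sums shows that if $x$ is generic for $\mu$, then the words $x[j,j+n)$ with $0\le j=O(n)$ are $\mu$-typical, uniformly in $j$.

Let $\mu$ be nonatomic and ergodic. Put $C_e=\bigcup_{0\le j<n}\sigma^{-j}[w_e]$, and call $e$ \emph{visible} if $\lim\mu(C_e)>0$. Let $H=H_n$ consist of the visible edges and their endpoints. For each fixed $C$, with probability tending to $1$ a point uses only visible edges during $[-Cn,Cn]$.

\begin{lemma}\label{lem:visible}
If $e$ is visible, then $e$ lies on a directed cycle of $H$, and the subwords of length $n$ of $w_e$ are uniformly $\mu$-typical.
\end{lemma}

\begin{proof}
Since $\mu(C_e)$ is bounded below, so is $\mu(C_e\cap\sigma^{-in}C_e)$ for some bounded $i\ge1$. Some point of this intersection uses only visible edges between two passages through $e$, which proves the first claim. For the second, fix a word $u$. By Egorov's Theorem, the frequency of $u$ converges uniformly on a set large enough to meet every $C_e$. For $x\in C_e$ in this set, the subwords in question have the form $x[j,j+n)$ with $0\le j=O(n)$.
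\end{proof}

An \emph{exit} of $H$ is a word $va\in\CL_{n+1}$, with $v$ a vertex of $H$, that does not begin a visible edge. Call $H$ \emph{open} if each of its components has an exit, and \emph{closed} otherwise. Call $H$ a \emph{union of loops} if all its vertices have degree $2$ and its only edges are one loop at each vertex. Put
$$
s_\mu=\sum_{v\in H}(\deg v-1),\qquad r=\#\text{edges}-\#\text{vertices}+\#\text{components},
$$
where the counts refer to $H$.

\begin{proposition}\label{prop:key}
Let $F$ be balanced of norm $1$ with $m$ coordinates. Then $m\le s_\mu$. If $H$ is open and $m=s_\mu$, then $r=m$ and one of the following holds:
\begin{enumerate}[(a)]
\item $H$ is a union of loops;
\item $m\ge2$ and $\|(1-S^p)F\|\to0$ for some $p\asymp n$ with $p\le2s(n)P(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b_e=\one_{[w_e]}$, and let $\phi_e$ list the values of $f$ at the first $\ell_e$ positions of $w_e$. Almost everywhere,
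\begin{equation}\label{eq:towers}
f=\sum_e\phi_e*b_e,\qquad \sum_{e^-=v}b_e=\sum_{e^+=v}S^{\ell_e}b_e\quad\text{for each vertex }v.
\end{equation}

We first remove the invisible edges. Let $\Lambda\to\infty$ so slowly that $\Lambda\mu(C_e)\to0$ for all of them. Let $t(x)$ be the least $|j|$ for which $x$ starts an invisible edge at time $j$. Put $\chi=\min(1,t/(\Lambda n))$ and $c_e=\chi b_e$. Then $c_e=0$ for invisible $e$. The function $f-\sum\phi_e*c_e$ is bounded and vanishes off a set of measure $o(1)$.

Write $h\equiv0$ if $\|\sum_{0\le j<n}S^j|h|\|_\infty\to0$. In that case $\phi*h\to0$ uniformly whenever $\phi$ is bounded and supported on an interval of length $O(n)$. We have $|\chi-S^{\ell_e}\chi|\le\ell_e/(\Lambda n)$ and $\sum_{0\le j<n}S^jb_e\le1+n/\ell_e$. Therefore $\chi S^{\ell_e}b_e\equiv S^{\ell_e}c_e$. Multiplying by $\chi$, we see that the vertex relations in~\eqref{eq:towers} hold for the $c_e$, with $\equiv$ in place of equality.

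Choose a spanning forest of $H$, ignoring orientations. Choose integers $\tau(v)=O(n)$ such that $L_e=\ell_e+\tau(e^-)-\tau(e^+)$ vanishes on the forest. Then $|L_e|\le2s(n)P(n)$, and the $L_e$ along a directed cycle add up to its length. With $\tilde c_e=S^{-\tau(e^-)}c_e$, the relations become
$$
\sum_{e^-=v}\tilde c_e\equiv\sum_{e^+=v}S^{L_e}\tilde c_e.
$$
Sum them over the vertices on one side of a forest edge $e$. This expresses $\tilde c_e$ through $O(1)$ terms $\pm S^j\tilde c_{e'}$, with $j=O(n)$ and $e'$ among the $r$ edges outside the forest. Hence
\begin{equation}\label{eq:r}
f\approx\sum_{e\text{ outside the forest}}\phi'_e*\tilde c_e,
\end{equation}
with each $\phi'_e$ bounded and supported on an interval of length $O(n)$. Lemma~\ref{lem:proj} gives $m\le r$.

Summing the relations over a whole component gives $\sum(1-S^{L_e})\tilde c_e\equiv0$, where $e$ runs over its edges outside the forest. So for each such $e$,
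\begin{equation}\label{eq:r-1}
(1-S^{L_e})f\approx\text{an element of the subspace generated by the other $r-1$ functions.}
\end{equation}

Suppose that $H$ is closed. By ergodicity, almost every point stays forever in a component without exits. So this component is $H$, we have $s_\mu=r-1$ and $\chi=1$ almost everywhere, and~\eqref{eq:r-1} is an equality. As $s_\mu\ge1$, we may assume $m\ge2$. Eigenvalues are simple, so $F$ is orthogonal to all eigenfunctions. Choose $e$ with $L_e\ne0$, and let $\Pi$ project onto the subspace in~\eqref{eq:r-1}. Then $f-\Pi f$ is $S^{L_e}$-invariant, and hence orthogonal to $F$. Thus
$$
\|F-\Pi F\|^2=\langle(1-\Pi)(F-f),F\rangle\le\varepsilon,
$$
and Lemma~\ref{lem:proj} gives $m\le r-1=s_\mu$.

Suppose that $H$ is open. Then $s_\mu=\#\text{edges}-\#\text{vertices}+\#\text{exits}\ge r\ge m$. If $m=s_\mu$, then $r=m$ and each component has exactly one exit. If no vertex has two outgoing visible edges, every vertex has an exit, and (a) follows.

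Otherwise $r\ge2$, and two simple directed cycles leave some vertex $v$ by different letters. Their lengths add up to more than $n$, since otherwise the Fine--Wilf Theorem applied to $v$ would make these letters equal. Hence $p=|L_e|\asymp n$ for some $e$. Applying~\eqref{eq:r-1} and Lemma~\ref{lem:proj} to the balanced function $(1-S^{L_e})F$ gives (b).
\end{proof}

\begin{proof}[Proof of the first statement of Theorem~\ref{th:main}]
For $\mu\in\CG(X)$ nonatomic and ergodic, let $V_\mu$ be the vertex set of $H$. For any other $\mu\in\CG(X)$, fix a generic point that is not eventually periodic, and let $V_\mu$ consist of the first special word it meets at a time $j\ge0$. In both cases $V_\mu$ consists of $\mu$-typical words and $\sum_{v\in V_\mu}(\deg v-1)\ge m(\mu)$. For finitely many distinct measures these sets are eventually disjoint.

It follows that for each integer $W'\le W(X)$,
\begin{equation}\label{eq:s}
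s(n)\ge W'\quad\text{for all large $n$ with }P(n)\le(W'+1)n,
\end{equation}
since the preceding argument would apply to any infinite sequence of exceptions. So for large $n$, the quantity $P(n)-W'n$ can decrease only when it exceeds $n$, and then by at most $W'$. It is therefore bounded below.
\end{proof}

\subsection*{The upper growth rate}
For the rest of this section, write $W=W(X)$ and assume that $\limsup P(n)/n<W+1$. Then $W<\infty$, and $s(n)\ge W$ for large $n$ by~\eqref{eq:s}. Call $n$ \emph{good} if $s(n)=W$. There is an integer $K$ such that $[n,Kn]$ contains a good integer for every large $n$, because otherwise $P(Kn)\ge(W+1)(K-1)n$.

Along a sequence of good integers, the sets $V_\mu$ partition the special words, and $\sum_{v\in V_\mu}(\deg v-1)=m(\mu)$. In the next two lemmas $\mu$ is nonatomic and ergodic, and $m=m(\mu)$.

\begin{lemma}\label{lem:two}
Let $n$ and $n'$ be sequences of good integers with $n'\asymp n$ and $n'\ge4W(W+1)n$. If $H_n$ and $H_{n'}$ are both open, then one of them is a union of loops.
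\end{lemma}

\begin{proof}
If $H_n$ is not, Proposition~\ref{prop:key} gives $p\asymp n$ with $2p\le n'$ and $\|(1-S^p)F\|\to0$. By Lemma~\ref{lem:rigid}, no set of $m-1$ vertices of $H_{n'}$ contains an endpoint of every visible edge. Since $s_\mu=m$, it follows that $H_{n'}$ has $m$ vertices, each of degree $2$ and each with a visible loop. As $r=m$ and every edge lies on a directed cycle, there are no other edges.
\end{proof}

\begin{lemma}\label{lem:closed}
The graph $H$ is closed along some sequence of good integers.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:two}, every sequence $N\to\infty$ has a subsequence along which there are good $n\le N$, with $n\asymp N$, such that $H_n$ is a union of $m$ loops. For fixed $C$, with probability tending to $1$ the word $x[0,Cn)$ then lies in the periodic sequence of one of these loops.

Take one such sequence. Some loop, whose least period we call $p$, contains $x[0,2p)$ with probability at least $1/(2m)$. We have $p\to\infty$ because $\mu$ has no atoms. By the Fine--Wilf Theorem, on this event $x[0,2p)$ has no period smaller than $p$. Now apply the first paragraph with $N=\lfloor p/(2W+2)\rfloor$. With probability tending to $1$, the word $x[0,2p)$ has a period at most $P(N)\le p/2$. This is a contradiction.
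\end{proof}

\begin{proof}[Proof of the second statement of Theorem~\ref{th:main}]
Under the standing assumption, we show that the orbit closure of every nonperiodic point $y$ is uniquely ergodic. Let $\mu$ be an ergodic measure on the set of limit points of the backward orbit of $y$. Every word of positive $\mu$-measure occurs in $y$ arbitrarily far to the left. It suffices to show that, along some sequence, all subwords of $y$ of length $n$ are uniformly $\mu$-typical.

If $\mu$ is nonatomic, take the sequence of Lemma~\ref{lem:closed}. The path of $y$ lies entirely in $H$, and Lemma~\ref{lem:visible} applies.

Now let $\mu$ be carried by a periodic orbit, and let $n$ be large and good. Some word $v\in\CL_n$ of this orbit is special, as otherwise $y$ would belong to the orbit. This word is $\mu$-typical. Since the sets $V_\nu$ partition the special words, we conclude that $\mu\in\CG(X)$, that $v$ is the only $\mu$-typical special word, and that $\deg v=2$. One edge at $v$ is a loop following the periodic orbit.

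Let $x$ be generic for $\mu$ and not eventually periodic, and put $C=2K(W+1)$. For large good $n$, the only special word that $x$ meets during $[0,Cn+P(n)]$ is $v$. If $x$ starts no edge other than the periodic loop during $[0,Cn]$, then $x[(W+1)n,(C+1)n)$ is a word of the periodic orbit. These intervals overlap by at least $n$ for consecutive good integers, so this cannot happen for all large good $n$. Hence, for infinitely many good $n$, the second edge at $v$ is also a loop whose subwords of length $n$ are $\mu$-typical. The path of $y$ consists of these two loops.
\end{proof}

\section{Uniquely ergodic subshifts}

It remains to treat a single measure of high multiplicity.

\begin{theorem}\label{th:ue}
Let $X$ be minimal and uniquely ergodic, with $2\le m=m(\mu)<\infty$. If $X$ is not linearly recurrent, or if $m=2$, then $\limsup P(n)/n\ge m+1$.
\end{theorem}

Together with Theorem~\ref{th:main}, this gives Theorem~\ref{th:sup}(ii). It also gives Theorem~\ref{th:simple}. Indeed, suppose $\limsup P(n)/n<3$ and $m(\mu)\ge2$. The support of $\mu$ is an orbit closure. By Theorem~\ref{th:main} it is uniquely ergodic, hence minimal, and $m(\mu)=2$. This contradicts Theorem~\ref{th:ue}.

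Throughout the section we suppose, for a contradiction, that
\begin{equation}\label{eq:hyp}
P(t+1)\le(m+1-\delta)t\quad\text{for all large $t$, where }0<\delta<1.
\end{equation}
Here $W=m$, the integer $n$ is always good, and $\Gamma_n$ is strongly connected.

\subsection*{Cycles of loops}
Suppose that $\Gamma_n$ has vertices $v_i$, $i\in\Z/m\Z$, with a loop of length $p_i$ at $v_i$ and an edge from $v_i$ to $v_{i+1}$. The Rauzy graph then consists of $m$ disjoint cycles, joined by $m$ paths with disjoint interiors. Write the length of the path from $v_i$ to the next cycle as $n+c_i\ge1$. Then
$$
P(n+1)=mn+D,\qquad D=\sum_i(p_i+c_i).
$$

If $x$ stays on the $i$th cycle during a maximal time interval $[t,t']$, call $x[t,t'+n)$ an \emph{$i$-run}. The next run starts $c_i$ places after this one ends, so the two overlap if $c_i<0$. All $i$-runs begin in the same way, and their lengths are congruent modulo $p_i$. Let $a_i\ge n$ be the least of these lengths and $a_i^+$ the greatest.

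Let $J_i$ be the word that starts with the last $a_i$ letters of an $i$-run and ends with the first $a_{i+1}$ letters of the next run. It is the same at every passage, and its length is $j_i=a_i+c_i+a_{i+1}$. Successive passages are at least $L=\sum(a_i+c_i)$ apart.

\begin{lemma}\label{lem:count}
Let $t\ge n$. Suppose that for each $i$, either $t\le a_i^+-p_i$, or the $i$-runs have at least three lengths and $t\le j_{i-1}$. Then
$$
P(t+1)\ge mt+D+\sum_{i\colon a_i^+>a_i}\bigl(\min(t,j_{i-1})-a_i\bigr).
$$
\end{lemma}

\begin{proof}
For $n<t'\le t$ there is a special word of length $t'$ that ends in $v_i$ and whose last $\min(t',a_i+1)$ letters lie in an $i$-run. In the first case, take a suffix of the longest run. In the second, prolong $J_{i-1}$ along the $i$-run up to the second smallest run length, and take a suffix.

If $a_i^+>a_i$, then $J_{i-1}$ is itself special. Its suffixes of length greater than $a_i$ end in $v_i$ and differ from the words just found. Now sum $s(t')$ over $n<t'\le t$.
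\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ue} when $X$ is not linearly recurrent]
There are words with $|w|\mu[w]\to0$, by an observation of Boshernitzan (see~\cite{BBL}). To see this, suppose $\mu[u]\ge c/|u|$ for all $u$, and let $w$ occur in a word $z$ only as a prefix. For $|w|\le t\le|z|$ the events $x[-t,0)=z[0,t)$ are disjoint. Hence $c\log(|z|/|w|)\le1$, which gives linear recurrence.

So for good $n\ge|w|$ with $n\asymp|w|$, some edge has $n\mu[w_e]\to0$, and $H_n$ is open by strong connectivity. By Lemma~\ref{lem:two} we may assume that $H_n$ is a union of loops. Then $\Gamma_n$ is a cycle of loops whose connecting edges have a common measure $1/T$, with $n=o(T)$. Also $p_i\to\infty$, as $v_i$ is $\mu$-typical.

Let $\bar a_i$ be the mean length of an $i$-run, so that $T=\sum(\bar a_i+c_i)$. Lemma~\ref{lem:tower}, applied to one period of the $i$th loop, gives $\bar a_i\le(1/m+o(1))T$. Hence $\bar a_i=(1/m+o(1))T$ for every $i$.

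We claim that
\begin{equation}\label{eq:overlap}
-c_i\le(p_i+p_{i+1})/4+o(n).
\end{equation}
We may assume $\omega=-c_i\asymp n$. The two periodic sequences, of periods $p\le p'$, share a word of length $\omega$. If $\omega>p$, copies of its first $p$ letters tile the runs of period $p$, up to their ends. They also cover a proportion at least $\min(\omega,p')/(2p')$ of the runs of period $p'$, which contradicts Lemma~\ref{lem:tower}. If $\omega\le p$, take one copy of the shared word in each period of both runs. The lemma gives $\omega/p+\omega/p'\le1+o(1)$, and~\eqref{eq:overlap} follows.

Thus $D\ge\frac12\sum p_i-o(n)\ge\max_i(-c_i)-o(n)$. Since $a_l+c_l>0$ for all $l$, we have $j_i-L\le-c_{i+1}<n$. So $j=\max j_i$ satisfies
$$
D+L\ge j-o(n).
$$

Lemma~\ref{lem:tower}, applied to a subword of length $\min(j,L)$ of the longest $J_i$, gives $j\le(1/m+o(1))T$. Therefore $t=\min(j,\min_i(a_i^+-p_i))$ satisfies $t\ge n$ and $t=(1-o(1))j$. If $a_i^+=a_i$, then $a_i=\bar a_i$, and so $j_{i-1}-a_i=o(j)$. Since $\sum(j_{i-1}-a_i)=L$, Lemma~\ref{lem:count} yields
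$$
P(t+1)\ge mt+D+L-o(j)\ge(m+1-o(1))t.
$$
This contradicts~\eqref{eq:hyp}.
\end{proof}

\subsection*{Linear recurrence}
From now on $m=2$, the subshift is linearly recurrent, and $F$ is balanced of norm $1$. Call a set \emph{local} if it depends only on coordinates of size $O(n)$. A nonempty local set is visited with gaps $O(n)$, so its measure is at least a constant times $1/n$. Two occurrences of a word of length $\asymp n$ are at least a constant times $n$ apart. Otherwise a word of some period $p$ would contain all of $\CL_p$, so that $P(p)\le p$ and $X$ would be finite. Lemma~\ref{lem:rigid}, applied to any one word of length $2p$, gives
\begin{equation}\label{eq:norigid}
\liminf\|(1-S^p)F\|>0\quad\text{whenever }p\asymp n.
\end{equation}

The next lemma exploits the case of equality in Lemma~\ref{lem:proj}.

\begin{lemma}\label{lem:pulse}
Let $p\asymp n$. Let $A,B$ be disjoint nonempty local sets whose return times are $\asymp n$, and let $I_A\ne\emptyset$ and $I_B$ be intervals with endpoints $O(n)$. Attach to each visit to $A$ or $B$, at time $t$, the interval $t+I_A$ or $t+I_B$. Assume that:
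\begin{enumerate}[(a)]
\item the intervals of a visit to $A$ and of a visit to $B$ are disjoint, and come in the order of the visits;
\item the gaps from a visit to $A$ to a visit to $B$, with no visit to $A\cup B$ in between, are all congruent modulo $p$.
\end{enumerate}
Then it is impossible that $(1-S^p)f\approx\alpha*\one_A+\beta*\one_B$ with $\alpha$ supported on $I_A$ and $\beta$ on $I_B$.
\end{lemma}

\begin{proof}
Suppose that it holds. Put $G=(1-S^p)F$, $G_A=\alpha*\one_A$ and $G_B=\beta*\one_B$. Let $\Pi$ project onto the cyclic subspace of $\one_A$. By (a), $\|G\|^2\approx\|G_A\|^2+\|G_B\|^2$. By Lemma~\ref{lem:proj}, both $\|G_A\|^2$ and $\|G_B-\Pi G_B\|^2$ are at least $\frac12\|G\|^2$, up to errors $\approx0$. Hence
$$
\Pi G_B\approx0\qquad\text{and}\qquad\|G_B\|^2\approx\tfrac12\|G\|^2.
$$

Put $\nu(t)=\mu(A\cap\sigma^{-t}B)$, and let $\tau$ be the least $t>0$ with $\nu(t)>0$. Then $\tau=O(n)$ and $\nu(\tau)\asymp1/n$. The sum of $\nu$ over an interval of length $O(n)$ is $O(1/n)$. Choose $c>0$ with $cn$ smaller than $p$ and than all return times of $A$ and of $B$. A passage from $A$ to $B$ is either one of the gaps in (b), or exceeds one by at least a return time. So $\nu(t)=0$ for $\tau<t<\tau+cn$.

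Cut $I_B$, from left to right, into $O(1)$ intervals shorter than $cn$. Let $\beta_1,\beta_2,\dots$ be the restrictions of $\beta$ to them, and put $N_l=\|\beta_l\|_{\ell^2}/\sqrt n$. The function $S^\tau(\beta_l*\one_A)$ lies in the range of $\Pi$ and has norm $O(N_l)$. Its inner product with $G_B$ is
$$
\sum_t\nu(t)\,\bigl\langle\beta_l(\cdot-\tau),\beta(\cdot-t)\bigr\rangle_{\ell^2}.
$$
The terms with $t<0$ vanish by (a). The term $t=\tau$ is at least a constant times $N_l^2$. The terms with $t>\tau$ involve only the earlier pieces of $\beta$, and contribute $O(N_l\sum_{i<l}N_i)$. Therefore
$$
N_l=O\Bigl(\|\Pi G_B\|+\sum_{i<l}N_i\Bigr),
$$
with constants independent of $f$. By induction every $N_l\approx0$. So $G_B\approx0$ and $G\approx0$, contradicting~\eqref{eq:norigid}.
\end{proof}

A \emph{coding} with \emph{marker} $w$, where $|w|=\lambda\asymp n$, consists of three words $R_i=u_iw$ that begin with $w$, and three disjoint local sets $E_i\subset[R_i]$. We require that $E=E_1\cup E_2\cup E_3$ be nonempty, and that its first return time on $E_i$ be $r_i=|u_i|$. The proof below compares $u_iu_1$ with $u_1u_i$, a device used for two words in~\cite{CP}.

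\begin{lemma}\label{lem:coding}
For large $n$, a coding has the following properties.
\begin{enumerate}[(i)]
\item All three sets $E_i$ are nonempty.
\item For $i\ne j$, the words $R_i$ and $R_j$ do not have both a common prefix and a common suffix of length $r_i$. In particular, $r_i>\lambda$.
\item $\max r_i\ge(2-o(1))\lambda$.
\item Suppose $R_2$ shares a prefix of length $\lambda+\pi$ with $R_1$ and a suffix of length $\lambda+\pi'$ with $R_3$, where $\pi\le r_1$, $\pi'\le r_3$ and $\pi+\pi'\le r_2$. Then
$$
r_1+r_2+r_3-\pi-\pi'\ge(3-o(1))\lambda.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b_i=\one_{E_i}$. As in~\eqref{eq:towers}, $f=\sum\phi_i*b_i$ and $\sum(1-S^{r_i})b_i=0$. Eliminating $b_1$, where $E_1\ne\emptyset$, gives
\begin{equation}\label{eq:comm}
(1-S^{r_1})f=\psi_2*b_2+\psi_3*b_3.
\end{equation}
Here $\psi_i$ is the difference of the values of $f$ along $u_iu_1w$ and along $u_1u_iw$, at the first $r_1+r_i$ positions. If $b_3=0$, then Lemma~\ref{lem:proj} contradicts~\eqref{eq:norigid}. After relabelling, this proves (i).

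Suppose (ii) fails with $i=1$ and $j=2$. If $r_1<\lambda$, shorten the marker to its first $r_1$ letters; (ii) still fails. So assume $\lambda\le r_1$. The words $u_iu_1w$ and $u_1u_iw$ begin with $R_i$ and $R_1$, and end with $R_1$ and $R_i$. Thus, apart from at most $k_0$ positions, $\psi_2$ is supported on $[r_1,r_2+\lambda)$ and $\psi_3$ on $[\lambda,r_1+r_3)$. Now~\eqref{eq:comm} contradicts Lemma~\ref{lem:pulse}, with $A=E_3$, $B=E_2$ and $p=r_1$.

By (ii), the marked copies of $w$ are disjoint. So $\lambda\mu(E)\le\frac12+o(1)$ by Lemma~\ref{lem:tower}. The mean return time is $1/\mu(E)$, and (iii) follows.

For (iv), divide all lengths by $\lambda$, put $\eta_i=2\lambda\mu(E_i)$, and pass to the limit. Then $r_i\ge1$, $\sum\eta_ir_i=2$ and $\sum\eta_i\le1$. Suppose that $r_1+r_2+r_3-\pi-\pi'<3$. Then $\rho=r_1+r_3<3$, so $r_1,r_3<2\le r_2<3$. It follows that $r_1<1+\pi$ and $r_3<1+\pi'$. Apply Lemma~\ref{lem:tower} to the common prefix of length $r_1$, to the common suffix of length $r_3$, and to $u_2$. This gives
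$$
(\eta_1+\eta_2)r_1\le1,\qquad(\eta_2+\eta_3)r_3\le1,\qquad\eta_2r_2\le1.
$$
Consequently
\begin{align*}
1\le\sum\eta_i(r_i-1)&=(\eta_1+\eta_2)(r_1-1)+(\eta_2+\eta_3)(r_3-1)+\eta_2(r_2+1-\rho)\\
&\le3-\frac1{r_1}-\frac1{r_3}-\frac{\rho-1}{r_2}\le3-\frac4\rho-\frac{\rho-1}3.
\end{align*}
This says $(\rho-3)(\rho-4)\le0$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ue} when $X$ is linearly recurrent and $m=2$]
Since $s(n)=2$, the graph $\Gamma_n$ has one vertex of degree $3$, or two vertices of degree $2$. We contradict~\eqref{eq:hyp} for each possible shape.

\smallskip
\emph{Case 1: one vertex, or two vertices and exactly one loop.} Let $v$ be the vertex that has a loop. There are three first return paths to $v$ in the Rauzy graph, of lengths $r_1,r_2,r_3$. Let $\alpha$ be the length of their common final segment. Extending $v$ to the left along it gives the marker of a coding, with $\lambda=n+\alpha$. Outside this segment, at most one pair of paths shares an initial part, at most one pair shares a final part, and no other steps are shared.

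Suppose that one path shares no steps with the others outside the common segment. Then two paths that meet only along that segment include the longest one. By Lemma~\ref{lem:coding}(ii) and (iii), $P(n+1)\ge(3-o(1))\lambda-\alpha$.

Otherwise, after relabelling, the second path shares an initial part of length $\pi$ with the first and a final part of length $\pi'$ with the third. Lemma~\ref{lem:coding}(iv) gives
$$
P(n+1)=r_1+r_2+r_3-\pi-\pi'-2\alpha\ge(3-o(1))\lambda-2\alpha.
$$
In both cases $P(n+1)\ge(3-o(1))n$.

\smallskip
\emph{Case 2: two vertices $v,v'$ and no loop.} The two paths from $v$ to $v'$ run separately for $l_1\le l_2$ steps, and then together for $\beta$ steps. The two paths back run separately for $l_3\le l_4$ steps, and then together for $\alpha$ steps. We may assume $\alpha\ge\beta$. Put
$$
p=\alpha+\beta+l_1+l_3,\qquad y=l_2-l_1,\qquad y'=l_4-l_3.
$$
Then $p\asymp n$ and $P(n+1)=2p+y+y'-\alpha-\beta$. The mean return time to $v$ is $T=p+qy+q'y'$, where $q,q'$ are the proportions of passages using the second and the fourth path. Each occurrence of $v$ ends a fixed word $w$ of length $n+\alpha$.

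Suppose $p\le n$. The value of $(1-S^p)f$ at time $t+p$ is determined by the edge of $\Gamma_n$ being traversed at time $t$, except at $k_0$ times per edge. It vanishes on the two edges forming the cycle of length $p$. This contradicts Lemma~\ref{lem:pulse}, applied to the cylinders $[w_e]$ of the other two edges and the intervals $[p,p+\ell_e)$.

Suppose $p\ge n+\alpha$. The copies of $w$ are disjoint, so $T\ge(2-o(1))(n+\alpha)$ by Lemma~\ref{lem:tower}. Hence $P(n+1)\ge p+T-2\alpha\ge(3-o(1))n$.

Finally suppose $n<p<n+\alpha$, so that $l_1,l_3<n$. A passage along the second path forces a word of length $n+\alpha+l_2+\beta\ge p+y$, and such passages are at least $p+y$ apart. The same holds for the fourth path with $y'$. Apply Lemma~\ref{lem:tower} to subwords of these two words and of $w$. It shows that $q(p+y)$, $q'(p+y')$ and $p$ are all at most $(\frac12+o(1))T$. Thus
$$
\frac{y}{p+y}+\frac{y'}{p+y'}\ge\frac{2(T-p)}{T}-o(1)\ge1-o(1).
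$$
By concavity, $y+y'\ge(2-o(1))p$. So $P(n+1)\ge p+y+y'\ge(3-o(1))n$.

\smallskip
\emph{Case 3: two vertices and two loops.} We use the notation for cycles of loops. Here $p_i\asymp n$, and $D<n\le a_i$ by~\eqref{eq:hyp}. Assume $c_2\le c_1$ and put $\omega=-c_2$. We first show that
\begin{equation}\label{eq:omega}
\omega<\min(p_1,p_2)\qquad\text{and}\qquad\omega\le D+o(n).
\end{equation}
As $D\ge p_1+p_2-2\omega$, this is clear unless $\omega>0$ and $\omega\asymp n$.

In that case let $w$ be the word of length $\omega$ that ends each $2$-run and begins the next $1$-run. Mark this copy, its translates by multiples of $p_1$ inside the $1$-run, and its translates by multiples of $p_2$ inside the $2$-run. There remain $\pi<p_1$ letters after the last marked copy in a $1$-run, and $\pi'<p_2$ letters before the first one in a $2$-run. These numbers do not depend on the run. We obtain a coding with
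$$
r_1=p_1,\qquad r_2=\omega+c_1+\pi+\pi',\qquad r_3=p_2.
$$
Here $r_2\ge\pi+\pi'$, and $r_2=0$ is excluded by Lemma~\ref{lem:coding}(i). Part (ii) of that lemma gives the first inequality of~\eqref{eq:omega}. Part (iv) reads $D+2\omega\ge(3-o(1))\omega$, which is the second.

Next we show that the runs of each type have at least three lengths. Suppose the $i$-runs have at most two, and let $i'$ be the other index. Take the shortest $i'$-run as a marker, and mark its copies at multiples of $p_{i'}$ from the start of each $i'$-run. This is a coding with return times $p_{i'}$, $L$ and $L+a_i^+-a_i$. By Lemma~\ref{lem:coding}(i), $a_i^+>a_i$. By part (ii), $p_{i'}>a_{i'}>D$, and so $-c_1-c_2>p_i>\omega$. Hence both $c_1$ and $c_2$ are negative, and both $j_1$ and $j_2$ exceed $L$. But the last two words of the coding both begin with $J_{i'}$ and both end with $J_i$. This contradicts part (ii).

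Lemma~\ref{lem:count} now applies with $t=j_2=a_1+a_2-\omega$. By~\eqref{eq:omega},
$$
P(t+1)\ge2t+D+(t-a_1)+(t-a_2)=3t+D-\omega\ge(3-o(1))t.
$$
This is the final contradiction.
\end{proof}

\section{Sharpness}

We now prove Theorem~\ref{th:sharp}. Put $W=m_1+\dots+m_d+g$. For $W=1$ a Sturmian shift is an example, so assume $W\ge2$.

The subshift is an intersection of mixing shifts of finite type. At each stage we keep $W$ periodic orbits and connect them in a cycle, as in~\cite{CK}, which makes the complexity close to $Wn$ at one scale. A group of $m_a$ orbits approximates the $a$th ergodic measure. The orbits within a group are recombined with drifting phases, a cyclic symmetry in the spirit of~\cite{Ag}. The other $g$ orbits slowly absorb two ergodic measures, as in the example of Chaika and Masur~\cite{CM}.

\begin{lemma}\label{lem:sft}
Let $\Sigma$ be a mixing shift of finite type containing $W$ distinct orbits of period $h$, and let $k\in\N$. There are $n\ge k$ and a mixing shift of finite type $\Sigma'\subset\Sigma$ containing these orbits, such that $P_{\Sigma'}(n)\le(W+1/k)n$ and every word of length $n$ in $\Sigma'$ contains two full periods of one of the orbits.
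\end{lemma}

\begin{proof}
Let $u_i$, $i\in\Z/W\Z$, be period words. By mixing, there are points $\cdots u_iu_iz_iu_{i+1}u_{i+1}\cdots$ in $\Sigma$ with $\sum|z_i|\equiv1\pmod h$. Together they have at most $Wn+O(1)$ subwords of length $n$. For large $n$, let $\Sigma'$ allow exactly these words. It is irreducible, and it has cycles of length $h$ and of length congruent to $1$ modulo $h$. So it is mixing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
\textbf{Step 1} (\emph{The subshift}). Let $\Sigma_0$ be a full shift. Choose in it $W$ orbits of a large least period $h_1$ that use pairwise disjoint sets of letters.

At stage $k$ we have $W$ distinct orbits of least period $h=h_k$ in $\Sigma_{k-1}$. They are divided into sets $O_a^k$, each consisting of $m_a$ orbits, and $g$ further orbits with period words $v_b^k$. Lemma~\ref{lem:sft} gives $\Sigma_k\subset\Sigma_{k-1}$. Let $h'=h_{k+1}$ be a very large multiple of $m_1\cdots m_dh^2$.

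Fix $a$, write $m=m_a$ and $h'=Bmh^2$, and identify $O_a^k$ with $\Z_m\times\Z_h$, the shift adding $1$ to the second coordinate. Let $\langle j\rangle\in\{0,\dots,m-1\}$ be the residue of $j$. Define $\kappa\colon\Z_m\times\Z_{h'}\to O_a^k$ by
$$
\kappa\bigl(i,(rm+l)Bh+y\bigr)=\bigl(l,\;y+r\langle l+i\rangle\bigr)\qquad(0\le r<h,\ 0\le l<m,\ 0\le y<Bh).
$$
For each $i$, the zeroth letters of the points $\kappa(i,t)$ form a word of length $h'$, made of $mh$ long blocks from the old orbits.

Fix distinct $\theta_1,\dots,\theta_g\in(0,1)$. For each $b$, form a word of length $h'$ that repeats $v_b^k$ on an initial proportion $k/(k+1)$ of its length. Divide the remainder in the ratio $\theta_b:(1-\theta_b)$, up to rounding, between a block from $O_1^k$ and a block from $O_2^k$.

By mixing, we can change $O(\sqrt{h'})$ letters near the right ends of the blocks so that these $W$ words give periodic points of $\Sigma_k$, each containing every word of length $k$ of $\Sigma_k$. We can also leave a stretch of length $\lfloor\sqrt{h'}\rfloor$ free in each word. Its number of admissible fillings is exponential in $\sqrt{h'}$, while only $O(h')$ fillings give a smaller period or an orbit already chosen. So we may take the new orbits distinct and of least period $h'$. This defines $O_a^{k+1}\cong\Z_m\times\Z_{h'}$ and $v_b^{k+1}$.

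Let $X=\bigcap\Sigma_k$. Every point of $X$ contains every word of length $k$ of $\Sigma_k$, so $X$ is minimal. Moreover $\liminf P_X(n)/n\le W$.

\smallskip
\textbf{Step 2} (\emph{The ergodic measures}). Let $\nu_a^k$ be the uniform measure on $O_a^k$. The map $\kappa$ sends the uniform measure on each single orbit of $O_a^{k+1}$ to $\nu_a^k$. All but a proportion $\varepsilon_k$ of the points $y$ of that orbit agree with $\kappa(y)$ on $[-2h_k,2h_k]$. By taking $h_{k+1}$ large, we make $\varepsilon_k$ as small as we like in terms of all the data of stage $k$.

Thus $\nu_a^k$ converges to an invariant measure $\mu_a$ on $X$, and
\begin{equation}\label{eq:transfer}
\Bigl|\int\varphi\,d\mu_a-\int\varphi\,d\nu_a^k\Bigr|\le2\|\varphi\|_\infty\sum_{l\ge k}\varepsilon_l
\end{equation}
for $\varphi$ depending on the coordinates in $[-2h_k,2h_k]$. For a fixed such $\varphi$, the averages over $h_k$ steps are uniformly close to $\int\varphi\,d\mu_a$ on $O_a^k$ when $k$ is large. By~\eqref{eq:transfer} they converge to this constant in $\mu_a$-measure, so $\mu_a$ is ergodic. The same estimate shows that the $\mu_a$ are nonatomic, and that they differ on letters.

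\smallskip
\textbf{Step 3} (\emph{The multiplicities}). Fix an open arc $I$ of the circle containing no root of unity of order less than $m$. Consider functions $O_a^k\to\C^m$ of the form
\begin{equation}\label{eq:form}
F_k(l,y)=\sum_{\zeta^h=1,\ \zeta\in I}\zeta^y\,Q_\zeta(l,\cdot),
\end{equation}
where each matrix $Q_\zeta$ is a scalar multiple of a unitary matrix. They are balanced for $\nu_a^k$. As $h_1$ is large, there is such a function $F_1$ of norm $1$.

Compose the $\zeta$-term of~\eqref{eq:form} with $\kappa$. Let $z^{h'}=1$ and $\xi=z^{Bh}$. The Fourier coefficient at $z$ is the matrix whose $i$th row is
$$
\frac1{h'}\sum_{y<Bh}(\zeta/z)^y\;\sum_{l<m}\xi^{-l}Q_\zeta(l,\cdot)\sum_{r<h}\bigl(\zeta^{\langle l+i\rangle}\xi^{-m}\bigr)^r.
$$
The last sum is $h$ if $\zeta^{\langle l+i\rangle}=\xi^m$, and $0$ otherwise. Since $\zeta$ has order at least $m$, at most one value of $\langle l+i\rangle$ qualifies. So this matrix is obtained from $Q_\zeta$ by permuting the rows and multiplying them by scalars of equal modulus. It is again a multiple of a unitary matrix.

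As $B\to\infty$, the composed term is an approximate eigenvector with eigenvalue $\zeta$, so its Fourier mass concentrates near $\zeta$. Choose disjoint neighborhoods in $I$ of the points $\zeta$, and keep from each composed term only the frequencies in its own neighborhood. The result $F_{k+1}$ has the form~\eqref{eq:form}, and $\|F_{k+1}-F_k\circ\kappa\|$ is as small as we like.

The points of $O_a^k$ are distinguished by their coordinates in $[0,h_k)$. Extend $F_k$ by zero to a function of those coordinates. With the $\varepsilon_k$ decreasing fast enough,~\eqref{eq:transfer} shows that $F_k$ converges in $L^2(\mu_a)$ to a nonzero function $F$. It also shows that the correlations of $F$ are the limits of those of $F_k$ under $\nu_a^k$. So $F$ is balanced and $m(\mu_a)\ge m_a$.

\smallskip
\textbf{Step 4} (\emph{The nonergodic measures}). Put $\rho_b=\theta_b\mu_1+(1-\theta_b)\mu_2$ and fix a word $u$. Its frequency $q_k$ in the periodic sequence of $v_b^k$ satisfies
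$$
(k+1)q_{k+1}=kq_k+\rho_b[u]+o(1),
$$
so $q_k\to\rho_b[u]$. Some $x\in X$ begins with every $v_b^k$.

For $h_k\le N<h_{k+1}$, the word $x[0,N)$ consists of copies of $v_b^k$, a copy of $x[0,N')$ for some $N'\le N/2$, and $O(N/k)$ other letters. Let $\Delta(N)$ be the absolute difference between $N\rho_b[u]$ and the number of occurrences of $u$ in $x[0,N)$. Then $\Delta(N)\le\Delta(N')+o(N)$, and therefore $\Delta(N)=o(N)$. Thus $x$ is generic for $\rho_b$.

We have found measures of total weight at least $W$, while Theorem~\ref{th:main} gives
$$
W(X)\le\liminf_{n\to\infty}P_X(n)/n\le W.
$$
So equality holds throughout, $m(\mu_a)=m_a$ for every $a$, and $X$ has no other generic measures.
\end{proof}

\end{document}
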